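\documentclass[12pt,a4paper]{amsart}
\usepackage{amscd,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\Kp}{K_{p}}
\newcommand{\HQ}{H\Q}
\newcommand{\mm}{/\!/}
\newcommand{\lring}{$\lambda$\nobreakdash-ring}
\newcommand{\Ktheory}{$K$\nobreakdash-theory}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Realising algebras over the operations in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

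\begin{abstract}
We study which $\lambda$-rings are the complex $K$-theory of a space.
A $\lambda$-ring which is a complete intersection, free of finite rank
over~$\Z$, is shown to be $K^{0}$ of a connected compact space exactly
when it is augmented and each element of rank zero has only finitely
many non-zero $\gamma$-powers.  For Gorenstein rings this fails at every
prime, because $K$-theory obeys implications between polynomial
equations which do not follow from its operations.  There are similar
examples for Morava $E$-theory, and similar implications for every
commutative ring spectrum with trivial mod~$p$ homology.
\end{abstract}

\keywords{\Ktheory\ operations, $\lambda$-rings, realisation problem,
Stanley--Reisner rings}
\subjclass[2020]{Primary: 55S25; Secondary: 19L20, 55P43, 13F55.}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Exterior powers of vector bundles make the complex \Ktheory\ of a space
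into a \lring, and this structure accounts for all of its primary
operations~\cite{Yau2003}.  Once the operations are known, one would
like to know whether they are the only constraint on what \Ktheory\ can
be.  Stably, and at an odd prime, they are.  Clarke, Crossley and
Whitehouse~\cite{ccw2005,ccw2007} determined the ring of stable
$p$\nobreakdash-local operations and identified its discrete modules
with the objects of Bousfield's category, every one of which is the
$K$\nobreakdash-homology of a spectrum~\cite{Bousfield1985}.  The
corresponding question for spaces asks which \lring s have the
form~$K^{0}(X)$.  It is the analogue in \Ktheory\ of Steenrod's problem
on cohomology rings.  Yau~\cite{Yau2006} raised it for power series and
truncated polynomial rings, and in some small cases he bounded the
number of structures which can come from spaces without torsion.

There is one evident restriction.  If $X$ is compact and connected, then
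$\gamma^{i}(x)=0$ for large~$i$ whenever $x\in K^{0}(X)$ has rank zero.
We call an augmented \lring\ \emph{admissible} if it has this property
and is additively finitely generated.  The Hopf invariant one theorem,
in its \Ktheory\ form, is a statement about admissible \lring s.

In this paper we prove that \emph{every torsion-free admissible \lring\
which is a complete intersection is $K^{0}$ of a compact metrisable
space} (Theorem~\ref{main1}).  No prime is inverted, not even~$2$.  This
determines, for all truncated polynomial rings, which
$\lambda$\nobreakdash-structures come from compact spaces.

We then prove that \emph{there are torsion-free admissible \lring s, even
Gorenstein ones, which are not $K^{0}$ of any space}
(Theorem~\ref{main2}).  They are not isomorphic to $K^{0}(X)$ even as
rings, whatever $K^{1}(X)$ may be, and the failure occurs at every
prime.  Thus Bousfield's theorem has no general analogue for spaces.
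To a finite complex~$Y$ of dimension~$d$ we attach an explicit admissible
\lring~$R_{Y}$ containing $H^{d}(Y;\Z)$.  On this subgroup, every ring
homomorphism from $R_{Y}$ to the \Ktheory\ of a space factors
through~$K^{d}(Y)$.  So each Atiyah--Hirzebruch differential into the top
cohomology of~$Y$ gives an implication between polynomial equations
which holds throughout \Ktheory, but fails in an admissible \lring.

We know of no earlier example of an admissible \lring\ which is not
$K^{0}$ of a space.  If one asks that $K^{1}$ vanish, real \Ktheory\
imposes conditions at the prime~$2$; see~\cite{Bousfield1990}.  The
obstructions to realising a ring by a commutative ring spectrum which
are used in~\cite{cny,Devalapurkar,Szafarczyk} come from Frobenius lifts,
and our rings have such lifts.  In the positive direction, our
construction of ring spectra is in the spirit of Goerss--Hopkins
obstruction theory~\cite{gh}; see~\cite{Balderrama,ln} for related
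existence theorems.  The new step is the passage from ring spectra to
spaces.

The spaces which we build are inverse limits of closed manifolds, and we
do not control their~$K^{1}$.  We leave open whether finite complexes
suffice for complete intersections, and we do not characterise the
realisable \lring s in general.

The paper is organised as follows.

Section~\ref{admissible} gives some equivalent forms of admissibility.
Sections~\ref{spectra} and~\ref{spaces} deal with complete
intersections.  In Section~\ref{spectra} we realise them by ring spectra,
one prime at a time, and in Section~\ref{spaces} we use these ring
spectra to construct a space.

In Section~\ref{RY} we define $R_{Y}$ and prove the factorisation just
mentioned.  Section~\ref{nonreal} contains the rings which cannot be
realised, and in Section~\ref{other} we replace \Ktheory\ by other
cohomology theories.  These three sections are independent of
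Sections~\ref{spectra} and~\ref{spaces}.

An appendix collects the facts about rational algebras and frame bundles
which are needed for the constructions.

Throughout, a \emph{space} is either a CW complex, with its representable
\Ktheory, or a compact Hausdorff space, with its Grothendieck ring of
vector bundles.  Commutative ring spectra, their maps, and homotopies
between these are understood in the $E_{\infty}$ sense.  We write $E^{X}$
for the function spectrum $F(X_{+},E)$, and $u\in\pi_{2}K$ for the Bott
element.  Every compact Hausdorff space is an inverse limit of finite
polyhedra~\cite[Chapter~X]{es}, and $K^{0}$ takes inverse limits of
compact spaces to direct limits.  Hence for a space of either kind,
$K^{0}(X)$ is $\pi_{0}$ of a commutative $K$\nobreakdash-algebra.

\section{Admissible $\lambda$-rings}
\label{admissible}

Our \lring s are the special \lring s of~\cite{at}.  We write $\Psi^{k}$
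for the Adams operations and
$\gamma_{t}=\sum\gamma^{i}t^{i}=\lambda_{t/(1-t)}$.  Newton's formula has
two consequences which we use without comment.  A ring homomorphism into
a torsion-free \lring\ is a $\lambda$\nobreakdash-map if it commutes with
the~$\Psi^{k}$.  An ideal with torsion-free quotient is a
$\lambda$\nobreakdash-ideal if it is stable under the~$\Psi^{k}$.

\begin{defn}
A \lring~$R$ is \emph{admissible} if it is finitely generated as an
abelian group and $R=\Z\oplus I$, where $I$ is a
$\lambda$\nobreakdash-ideal such that $\gamma_{t}(x)$ is a polynomial for
all $x\in I$.
\end{defn}

Let $\xi$ be the tautological bundle on the Grassmannian
$\Gr_{n}=\Gr_{n}(\C^{2n})$.  Recall that
\begin{equation}\label{grass}
K^{0}(\Gr_{n})
=
\Z[a_{1},\dots,a_{n},b_{1},\dots,b_{n}]\Big/
\Bigl(\sum_{i+j=k}a_{i}b_{j}:1\le k\le 2n\Bigr),
\end{equation}
where $a_{i}=\gamma^{i}(\xi-n)$ and $b_{i}=\gamma^{i}(n-\xi)$.  The
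cohomology ring has the same presentation, in terms of Chern classes.

\begin{prop}\label{weights}
Let $R\ne0$ be a \lring\ which is additively free of finite rank.  The
following are equivalent.
\begin{enumerate}
\item\label{w1} $R$ is admissible.
\item\label{w2} There is a surjective $\lambda$\nobreakdash-map
$K^{0}(M_{0})\to R$, where $M_{0}$ is a finite product of spaces of the
form~$\Gr_{n}$.
\item\label{w3} $R\otimes\Q=\bigoplus_{j\ge0}R^{(j)}$, where each
$\Psi^{k}$ acts on $R^{(j)}$ as~$k^{j}$, and $R^{(0)}=\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
The free \lring\ on~$x$ is $\Z[\gamma^{1}x,\gamma^{2}x,\dotsc]$.
By~\eqref{grass}, the $\lambda$\nobreakdash-map to $K^{0}(\Gr_{n})$
sending $x$ to $\xi-n$ is onto, and its kernel is generated by the
$\gamma^{i}(\pm x)$ with $i>n$.  So if $R$ is admissible, each element
of~$I$ is the image of $\xi-n$ under a $\lambda$\nobreakdash-map, for
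some~$n$.  Applying this to a basis of~$I$ and using the K\"unneth
theorem gives~\eqref{w2}.  The Chern character shows that \eqref{w2}
implies~\eqref{w3}.

Assume~\eqref{w3}.  The projection of $R$ to $R^{(0)}$ is a subring
of~$\Q$ which is additively finitely generated, so it is~$\Z$.  Let $I$
be the kernel.  If $x\in R^{(j)}$ with $j\ge1$, and $s=t/(1-t)$, then
$$
\log\gamma_{t}(x)
=
\sum_{k\ge1}(-1)^{k-1}k^{j-1}s^{k}x
=
x\Bigl(t(1-t)\frac{d}{dt}\Bigr)^{j-1}t.
$$
This is a polynomial in~$t$, and $x$ is nilpotent, so $\gamma_{t}(x)$ is
a polynomial.  Since $\gamma_{t}$ takes sums to products, \eqref{w1}
follows.
\end{proof}

\begin{defn}\label{cidef}
A \emph{$p$\nobreakdash-adic complete intersection} is a ring of the form
$\Zp[x_{1},\dots,x_{c}]/(f_{1},\dots,f_{c})$ which is free of finite rank
over~$\Zp$.  A torsion-free admissible \lring~$R$ is a \emph{complete
intersection} if $R\otimes\Zp$ has this form for each prime~$p$.
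\end{defn}

This agrees with the usual local definition.  For $R\otimes\Zp$ is a
local ring, and if a presentation of the stated kind holds after
inverting a polynomial~$s$, we may add a variable~$y$ and the relation
$sy-1$.  The presentation is not required to have anything to do with
the $\lambda$\nobreakdash-structure.

\section{Ring spectra for complete intersections}
\label{spectra}

In this section we fix a prime~$p$ and write $\Kp$ for $p$-complete
\Ktheory.  An \emph{algebra} is a $p$-complete commutative $\Kp$-algebra,
and smash products and free algebras are $p$-completed.  We call an
algebra~$A$ \emph{even} if $\pi_{1}A=0$ and $\pi_{0}A$ is torsion-free.

A torsion-free \emph{$\theta$-ring} is a torsion-free ring with a
function~$\theta$ such that $x\mapsto x^{p}+p\theta(x)$ is a ring
endomorphism.  In a torsion-free \lring\ we take this endomorphism to
be~$\Psi^{p}$.  General $\theta$-rings are defined by the resulting
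formulas for $\theta(1)$, $\theta(x+y)$ and~$\theta(xy)$.  We rely on the
following standard facts about power operations.

\begin{thm}[{\cite{Atiyah1966}, \cite[Chapter~IX]{bmms},
\cite{Hopkins}}]\label{mcclure}
For each algebra~$A$, the ring $\pi_{0}A$ is naturally a $\theta$-ring.
In $\pi_{0}\Kp^{X}$ we have $\Psi^{p}(x)=x^{p}+p\theta(x)$.  The free
algebra on a class~$t$ of degree zero is even, and its~$\pi_{0}$ is the
$p$-completion of the polynomial ring
$\Zp[t,\theta t,\theta^{2}t,\dotsc]$.
\qed
\end{thm}

\begin{lemma}\label{poly}
Let $B$ be an even algebra, and let
$g_{1},\dots,g_{c}\in(\pi_{0}B)[t_{1},\dots,t_{c}]$.  There is an even
$B$-algebra~$B'$ with
$$
\pi_{0}B'=(\pi_{0}B)[t_{1},\dots,t_{c}]^{\wedge}_{p}
\quad\text{and}\quad
\theta(t_{i})=g_{i}.
$$
For any even $B$-algebra~$C$, evaluation on the~$t_{i}$ is a bijection
from the homotopy classes of $B$-algebra maps $B'\to C$ to the set of
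$a\in(\pi_{0}C)^{c}$ with $\theta(a_{i})=g_{i}(a)$ for all~$i$.
\end{lemma}

\begin{proof}
Let $B\{t\}$ and $B\{y\}$ be the free $B$-algebras on
$t_{1},\dots,t_{c}$ and on $y_{1},\dots,y_{c}$.  Define
$B'=B\{t\}\wedge_{B\{y\}}B$, where $y_{i}$ maps to $\theta t_{i}-g_{i}$
on the left and to~$0$ on the right.  By induction on~$k$, the image of
$\theta^{k}y_{i}$ is $\theta^{k+1}t_{i}$ plus a polynomial in the
$\theta^{j}t_{l}$ with $j\le k$.  Hence the $t_{i}$ and the
$\theta^{k}y_{i}$ form another system of generators for the completed
polynomial ring $\pi_{0}B\{t\}$.  It follows that $B\{t\}$ is the
completed free $B\{y\}$-module on the monomials in the~$t_{i}$.  So $B'$
is the completed free $B$-module on these monomials.

The space of $B$-algebra maps $B'\to C$ is the homotopy fibre over~$0$ of
a map $(\Omega^{\infty}C)^{c}\to(\Omega^{\infty}C)^{c}$, which is given
on components by $a\mapsto\bigl(\theta(a_{i})-g_{i}(a)\bigr)_{i}$.  The
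last assertion follows because $\pi_{1}C=0$.
\end{proof}

For $r_{1},\dots,r_{c}\in\pi_{*}B$, write $B/(r)$ for the smash product
over~$B$ of the cofibres of the~$r_{i}$.  Its cell filtration gives a
spectral sequence from the Koszul homology of the~$r_{i}$ to
$\pi_{*}B/(r)$.  If $C$ is a $B$-algebra in which the $r_{i}$ vanish,
then $B\to C$ extends to a module map $B/(r)\to C$: extend over each
cofibre, and multiply.

\begin{prop}\label{cispectrum}
Let $T$ be a $\theta$-ring which is a $p$-adic complete intersection.
There is an even algebra~$A$ with the following properties.
\begin{enumerate}
\item\label{c1} $\pi_{0}A\cong T$ as $\theta$-rings.
\item\label{c2} If $C$ is even, every $\theta$-map $T\to\pi_{0}C$ is
induced by a map of algebras $A\to C$.
\item\label{c3} There is a map of commutative $\HQ$-algebras
$H(T[1/p])\to A[1/p]$ inducing the identity on~$\pi_{0}$.
\end{enumerate}
\end{prop}

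\begin{proof}
\eqref{c1}\quad
Write $T=\Zp[x_{1},\dots,x_{c}]/(f_{1},\dots,f_{c})$, and lift the
elements $\theta(x_{i})\in T$ to polynomials.  Lemma~\ref{poly} gives an
even algebra~$B$ with $\pi_{0}B=P=\Zp[x_{1},\dots,x_{c}]^{\wedge}_{p}$,
for which the projection $P\to T$ is a $\theta$-map.  The kernel is
generated by the~$f_{i}$, so $\theta(f_{i})=\sum_{j}a_{ij}f_{j}$ for some
$a_{ij}\in P$.

Apply the lemma again to obtain a $B$-algebra~$B'$ with
$\theta(t_{i})=\sum_{j}a_{ij}t_{j}$.  It has $B$-algebra maps
$\alpha,\beta:B'\to B$ with $\alpha(t_{i})=f_{i}$ and $\beta(t_{i})=0$.
Let $A=B\wedge_{B'}B$ be their pushout.

The map~$\beta$ identifies $B$ with the $B'$-module $B'/(t)$, and so
$A\simeq B/(f)$ as a $B$-module.  Since $T/p$ is finite, the Koszul
complex of the~$f_{i}$ over $\F_{p}[x_{1},\dots,x_{c}]$ has no higher
homology.  By Nakayama's lemma the same holds over~$P$.  Thus $A$ is even
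and $\pi_{0}A=P/(f)=T$.

\eqref{c2}\quad
By Lemma~\ref{poly}, the composite $P\to T\to\pi_{0}C$ is induced by a
map $\phi:B\to C$.  The $B$-algebra maps $\phi\alpha$ and $\phi\beta$
both send each $t_{i}$ to zero, so they are homotopic.  A homotopy
between them gives the required map from the pushout.

\eqref{c3}\quad
The rationalisation of the $p$-complete sphere is~$H\Q_{p}$, so $A[1/p]$
is an $H\Q_{p}$-algebra.  The Koszul complex of the~$f_{i}$ over
$\Q_{p}[x_{1},\dots,x_{c}]$ resolves~$T[1/p]$.  Hence, in the notation of
the appendix, $H(T[1/p])\simeq H\Q_{p}[x_{1},\dots,x_{c}]\mm(f)$, and the
map exists by Lemma~\ref{rational}.
\end{proof}

\section{From ring spectra to spaces}
\label{spaces}

\begin{thm}\label{main1}
Let $R$ be a torsion-free admissible \lring\ which is a complete
intersection.  Then there is a connected compact metrisable space~$X$
with $K^{0}(X)\cong R$ as \lring s, and $R$ is a \lring\ retract of
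$K^{0}(M)$ for a closed manifold~$M$.

More generally, this holds for any torsion-free admissible~$R$ which has,
for each prime~$p$, a $\theta$-map $R\to T_{p}$ to a $p$-adic complete
intersection such that $R/p\to T_{p}/p$ is injective.
\end{thm}

To prove the theorem we begin with a product of Grassmannians and kill
the unwanted classes by passing to frame bundles.  Each step creates new
classes, and these must be given values in~$R$.  Rational homotopy theory
gives them values in $R\otimes\Q$, compatibly with the Adams operations.
The ring spectra of Section~\ref{spectra} serve only to show that these
values are integral.  For this reason no action of the Adams operations
on the ring spectra is needed.

\begin{prop}\label{criterion}
Let $R$ be a torsion-free admissible \lring.  Let $Q$ be a commutative
$\HQ$-algebra with $\pi_{-2j}Q=R^{(j)}$ for $j\ge0$, compatibly with
products.  Suppose that for each prime~$p$ there are an even
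$\Kp$-algebra~$A_{p}$ and a map $e_{p}:Q\to A_{p}[1/p]$ of commutative
$\HQ$-algebras with the following property.  The ring homomorphism
$$
\iota_{p}:R\otimes\Q\to\pi_{0}A_{p}[1/p],
\qquad
\iota_{p}(r)=u^{j}e_{p}(r)\quad\text{for $r\in R^{(j)}$,}
$$
restricts to a $\theta$-map $R\to\pi_{0}A_{p}$ which is injective
modulo~$p$.  Then the conclusions of Theorem~\ref{main1} hold for~$R$.
\end{prop}

\begin{proof}
By a \emph{stage} we mean a closed connected manifold~$M$, a map
$h:\HQ^{M}\to Q$ of commutative $\HQ$-algebras, and for each~$p$ a map
$a_{p}:\Kp^{M}\to A_{p}$ of $\Kp$-algebras, such that the squares of
commutative $\HQ$-algebras
\begin{equation}\label{square}
\begin{CD}
\HQ^{M} @>>> \Kp^{M}[1/p]\\
@V{h}VV @VV{a_{p}}V\\
Q @>{e_{p}}>> A_{p}[1/p]
\end{CD}
\end{equation}
commute up to homotopy.  The top map is induced by the unit
$\HQ\to\Kp[1/p]$.

Given a stage, let $\rho:K^{0}(M)\to R\otimes\Q$ be the Chern character
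followed by~$h$.  It is a ring homomorphism commuting with the Adams
operations.  The image of $x\in K^{0}(M)$ in $\pi_{0}\Kp^{M}[1/p]$ is
$\sum_{j}u^{j}\ch_{j}(x)$, so \eqref{square} gives
\begin{equation}\label{compat}
\iota_{p}\rho(x)=a_{p}(x)\in\pi_{0}A_{p}.
\end{equation}
Since $\iota_{p}$ is injective modulo~$p$, the inverse image of
$\pi_{0}A_{p}$ in $R\otimes\Q$ is $R\otimes\Z_{(p)}$.  Thus $\rho(x)$
lies in $R\otimes\Z_{(p)}$ for every~$p$.  We conclude that $\rho$ is a
$\lambda$-map $K^{0}(M)\to R$.

\emph{The first stage.}
Choose a surjection $\rho_{0}:K^{0}(M_{0})\to R$ as in
Proposition~\ref{weights}.  The rational cohomology of~$M_{0}$ is a
polynomial ring on even classes modulo a regular sequence.  By
Lemma~\ref{rational}, there is a map $h$ inducing
$\rho_{0}\circ\ch^{-1}$.

By~\eqref{grass}, $T=\pi_{0}\Kp^{M_{0}}$ is a $p$-adic complete
intersection.  Let $A$ be the algebra which
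Proposition~\ref{cispectrum} provides for~$T$.  By part~\eqref{c2} of
that proposition, there are an equivalence $A\to\Kp^{M_{0}}$ and a map
$A\to A_{p}$ inducing the $\Zp$-linear extension of $\iota_{p}\rho_{0}$.
These define~$a_{p}$.  The two composites in~\eqref{square} agree on
homotopy groups, and $A_{p}[1/p]$ has no odd homotopy, so they are
homotopic by Lemma~\ref{rational}.  We have a stage with $\rho=\rho_{0}$.

\emph{Killing a class.}
Suppose given a stage and an element $x\in\ker\rho$.  Then $x$ has rank
zero, so $x=\xi-n$ for a smooth bundle~$\xi$ of some rank $n\ge1$.  Let
$M'\to M$ be its bundle of unitary frames.  This is a closed connected
manifold, on which $x$ pulls back to zero.

The map~$h$ kills each $\ch_{j}(x)$, and therefore the Chern classes
$c_{1}(\xi),\dots,c_{n}(\xi)$.  Since $\rho$ is a $\lambda$-map,
\eqref{compat} shows that $a_{p}$ kills
$\gamma^{1}(x),\dots,\gamma^{n}(x)$.  By Proposition~\ref{frames}, $h$
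extends over $\HQ^{M'}$ and $a_{p}$ extends over~$\Kp^{M'}$.  The two
composites in the new square~\eqref{square} have homotopic restrictions
to~$\HQ^{M}$, so by the same proposition they are homotopic.  Thus $M'$
is a stage, and its map to~$R$ extends~$\rho$.

\emph{The limit.}
The kernel of~$\rho$ is a finitely generated group, so it can be killed
in finitely many steps.  Repeating this, we obtain a tower
$M_{0}\leftarrow M_{1}\leftarrow\dotsb$ with compatible surjective
$\lambda$-maps $\rho_{i}:K^{0}(M_{i})\to R$, such that $\ker\rho_{i}$
maps to zero in $K^{0}(M_{i+1})$.  The inverse limit~$X$ is compact,
connected and metrisable, and
$$
K^{0}(X)=\varinjlim K^{0}(M_{i})\cong R.
$$
Moreover $K^{0}(M_{0})\to K^{0}(M_{1})$ factors through a $\lambda$-map
$R\to K^{0}(M_{1})$, which has $\rho_{1}$ as a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $R$ is a complete intersection, take $T_{p}=R\otimes\Zp$.  Let $A_{p}$
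be the algebra given by Proposition~\ref{cispectrum} for~$T_{p}$.  Let
$Q$ correspond to the commutative differential graded algebra with
$R^{(j)}$ in degree~$-2j$ and zero differential.

The formula $r\mapsto rv^{j}$, for $r\in R^{(j)}$, defines a map from~$Q$
to the polynomial algebra $H(T_{p}[1/p])[v]$, where $v$ has degree~$-2$.
This algebra is free on~$v$.  By
Proposition~\ref{cispectrum}\,\eqref{c3} it maps to $A_{p}[1/p]$, with
$v\mapsto u^{-1}$.  Let $e_{p}$ be the composite.  Then $\iota_{p}$
restricts to the given map $R\to T_{p}$, and
Proposition~\ref{criterion} applies.
\end{proof}

The second part of the theorem covers every $\lambda$-subring of a
complete intersection for which the quotient group is torsion-free.  An
example is the ring of invariants of a group of $\lambda$-automorphisms.

\begin{cor}\label{truncated}
A \lring\ structure on
$\Z[x_{1},\dots,x_{c}]/(x_{1}^{n_{1}},\dots,x_{c}^{n_{c}})$ is that of
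$K^{0}$ of a compact space if and only if it is admissible.  For
$\Z[x]/(x^{n})$, with $n\ge2$, this happens if and only if there is an
integer $j\ge1$ with
$$
\Psi^{p}(x)\equiv p^{j}x\mod{x^{2}}
\qquad\text{for all primes~$p$.}
$$
\end{cor}

\begin{proof}
These rings have no idempotents other than $0$ and~$1$, so a compact
space realising one of them is connected.  This gives the first
statement.  On $\Z[x]/(x^{n})$ the Adams operations are commuting
triangular matrices.  If the congruences hold, the diagonal entries
of~$\Psi^{k}$ are $1,k^{j},\dots,k^{(n-1)j}$.  These are distinct for
$k=2$, so Proposition~\ref{weights}\,\eqref{w3} holds.  The converse
follows from the same condition, by considering $(x)/(x^{2})$.
\end{proof}

\section{The $\lambda$-ring of a finite complex}
\label{RY}

Let $Y$ be a finite simplicial complex of dimension $d\ge1$.  Write
$V_{i}$ for the set of its $i$-simplices, and let
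$V=V_{0}\sqcup\dots\sqcup V_{d}$.  The barycentric subdivision~$\Delta$
of~$Y$ consists of the subsets of~$V$ which are totally ordered by
inclusion.  It is a subcomplex of the join
$$
\Gamma=V_{0}*\dots*V_{d},
$$
which consists of the subsets meeting each $V_{i}$ at most once.  We
count the empty set as a simplex, and we orient simplices by the order of
the indices~$i$.  For $\tau\subseteq V$, put
$x^{\tau}=\prod_{v\in\tau}x_{v}$.

\begin{defn}\label{RYdef}
The ring $R_{Y}$ is the quotient of $\Z[x_{v}:v\in V]$ by the relations
$$
x^{\tau}=0\quad(\tau\notin\Delta),
\qquad
\sum_{v\in V_{i}}x_{v}^{d}=0\quad(0\le i\le d).
$$
For an integral $d$-cochain~$c$ on~$\Delta$, let
$w_{c}=\sum_{\sigma}c(\sigma)(x^{\sigma})^{d}\in R_{Y}$, where $\sigma$
runs over the $d$-simplices of~$\Delta$.
\end{defn}

The first family of relations defines the Stanley--Reisner
ring~$\Z[\Delta]$.  Part~\eqref{r2} of the next result is a variant of a
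well-known calculation for balanced complexes; see~\cite{ar,Stanley}.

\begin{prop}\label{RYprop}\quad\par
\begin{enumerate}
\item\label{r1} $R_{Y}$ is an admissible \lring, with
$\Psi^{k}(x_{v})=(1+x_{v})^{k}-1$.  It is a quotient of the \lring\
$K^{0}\bigl((\C P^{d})^{V}\bigr)$.
\item\label{r2} The map $c\mapsto w_{c}$ identifies $H^{d}(Y;\Z)$ with a
direct summand of the additive group of~$R_{Y}$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{r1}\quad
Give the polynomial ring the $\lambda$-structure in which each $1+x_{v}$
is a line element.  Monomial ideals are stable under the~$\Psi^{k}$, so
$\Z[\Delta]$ is a quotient \lring.  In this ring $x_{v}x_{v'}=0$ for
distinct $v,v'\in V_{i}$.  Hence $t_{i}=\sum_{v\in V_{i}}x_{v}$ satisfies
$$
1+t_{i}=\prod_{v\in V_{i}}(1+x_{v})
\quad\text{and}\quad
t_{i}^{d}=\sum_{v\in V_{i}}x_{v}^{d}.
$$
So $1+t_{i}$ is a line element.  As $(t^{d})$ is a $\lambda$-ideal
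of~$\Z[t]$ when $1+t$ is a line element, each $\lambda^{k}(t_{i}^{d})$
with $k\ge1$ is a multiple of~$t_{i}^{d}$.  Thus the $t_{i}^{d}$ generate
a $\lambda$-ideal of~$\Z[\Delta]$.  For $v\in V_{i}$ we have
$x_{v}^{d+1}=x_{v}t_{i}^{d}=0$ in~$R_{Y}$.  This exhibits $R_{Y}$ as the
quotient of $K^{0}\bigl((\C P^{d})^{V}\bigr)$ by a $\lambda$-ideal of
elements of rank zero, and so it is admissible.

\eqref{r2}\quad
Grade $R_{Y}$ by $\Z^{d+1}$, giving $x_{v}$ the $i$-th basis vector as
its degree when $v\in V_{i}$.  In degree $(d,\dots,d)$, the ring
$\Z[\Delta]$ has as a basis the monomials $(x^{\sigma})^{d}$ for the
$d$-simplices~$\sigma$.  The relations in this degree are spanned by
$$
t_{i}^{d}\,(x^{\tau})^{d}=\sum_{\sigma\supset\tau}(x^{\sigma})^{d},
$$
where $\tau$ is a $(d-1)$-simplex of~$\Delta$ and $V_{i}$ is the set
which it misses.  The coefficients on the right form $(-1)^{i}$ times the
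coboundary of the cochain dual to~$\tau$.  So this component of~$R_{Y}$
is $H^{d}(\Delta;\Z)$.
\end{proof}

By Hopf's theorem, a class $c\in H^{d}(Y;\Z)$ is the same as a homotopy
class of maps $Y\to S^{d}$.  It therefore gives a class
$c_{A}\in\widetilde{A}^{d}(Y)$ for any ring spectrum~$A$.

\begin{thm}\label{factor}
Let $A$ be a commutative ring spectrum, and let $f:R_{Y}\to\pi_{0}A$ be a
ring homomorphism.  There is a class $z\in\widetilde{A}_{d}(Y)$ such that
$$
f(w_{c})=\langle c_{A},z\rangle
\qquad\text{for all $c\in H^{d}(Y;\Z)$.}
$$
\end{thm}

\begin{proof}
We write $x_{v}$ also for $f(x_{v})$, and we work with CW
$A$-modules~\cite[Chapter~III]{ekmm}.  For $0\le k\le d$, let $C_{i}(k)$
have one $0$-cell, and for each $v\in V_{i}$ a $1$-cell attached
by~$x_{v}^{k}$.  The module
$$
C(k)=C_{0}(k)\wedge_{A}\dots\wedge_{A}C_{d}(k)
$$
has one cell~$e_{\tau}$, of dimension equal to the cardinality of~$\tau$,
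for each $\tau\in\Gamma$.  For a subcomplex $\Lambda\subseteq\Gamma$, the
cells $e_{\tau}$ with $\tau\in\Lambda$ form a
subcomplex~$C(k)_{\Lambda}$.  Collapsing the $d$-skeleton assigns to each
element of $\pi_{d+1}C(k)_{\Lambda}$ a \emph{coefficient} in~$\pi_{0}A$
on each cell of dimension $d+1$.

The module $C_{i}(0)$ is the smash product of~$A$ with the cone
on~$V_{i}$ modulo its base.  The product of these cones is the union of
the cubes $[0,1]^{\tau}$ for $\tau\in\Gamma$, which is the cone
on~$\Gamma$.  The cubes with $\tau\in\Delta$ make up the cone
on~$\Delta$.  Hence
\begin{equation}\label{susp}
\pi_{d+1}C(0)_{\Delta}\cong\widetilde{A}_{d}(\Delta).
\end{equation}
We choose the sign of this isomorphism so that the coefficient on
$e_{\sigma}$ corresponds to the coefficient on the oriented
simplex~$\sigma$.  The same sign serves for all~$\sigma$.

For $k\ge1$, the equation $x_{v}^{k}=x_{v}^{k-1}\cdot x_{v}$ gives a
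cellular map from the cofibre of~$x_{v}^{k}$ to that of~$x_{v}^{k-1}$.
It is the identity on the $0$-cell and multiplication by~$x_{v}$ on the
quotient.  Gluing these maps along the $0$-cell and taking the smash
product, we obtain
$$
\mu:C(k)\to C(k-1).
$$
This map carries $C(k)_{\Lambda}$ into $C(k-1)_{\Lambda}$ for
every~$\Lambda$, and it acts on the cell~$e_{\tau}$, modulo its boundary,
as multiplication by~$x^{\tau}$.

Since $\sum_{v\in V_{i}}x_{v}^{d}=0$, there is an element of
$\pi_{1}C_{i}(d)$ with coefficient~$1$ on each $1$-cell.  The product of
these elements is a class $z_{d}\in\pi_{d+1}C(d)$ with coefficient~$1$ on
each cell of dimension $d+1$.

Let $\Delta_{k}$ be the union of~$\Delta$ with the $k$-skeleton
of~$\Gamma$, so that $\Delta_{d}=\Gamma$ and $\Delta_{0}=\Delta$.
Suppose that $k\ge1$ and that we have a class
$z_{k}\in\pi_{d+1}C(k)_{\Delta_{k}}$.  The map
$$
\mu:C(k)_{\Delta_{k}}/C(k)_{\Delta_{k-1}}
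\to
C(k-1)_{\Delta_{k}}/C(k-1)_{\Delta_{k-1}}
$$
is the wedge of the maps $x^{\tau}:\Sigma^{k+1}A\to\Sigma^{k+1}A$, where
$\tau$ runs over the $k$-simplices of~$\Gamma$ which are not in~$\Delta$.
These elements $x^{\tau}$ are zero.  So $\mu(z_{k})$ lifts to a class
$z_{k-1}\in\pi_{d+1}C(k-1)_{\Delta_{k-1}}$.

After $d$ steps we reach $z_{0}$, which corresponds under~\eqref{susp} to
a class $z\in\widetilde{A}_{d}(\Delta)$.  The image of $z_{0}$ in
$\pi_{d+1}C(0)$ is $\mu^{d}(z_{d})$, so $z$ has coefficient
$(x^{\sigma})^{d}$ on each $d$-simplex~$\sigma$.  The map
$\Delta\to S^{d}$ defined by a cochain~$c$ collapses the $(d-1)$-skeleton
and has degree $c(\sigma)$ on~$\sigma$.  Therefore
$\langle c_{A},z\rangle=\sum_{\sigma}c(\sigma)(x^{\sigma})^{d}=f(w_{c})$.
\end{proof}

\section{Rings which are not the $K$-theory of a space}
\label{nonreal}

\begin{thm}\label{main2}
Let $n\ge2$.
\begin{enumerate}
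\item\label{m1} There is an admissible \lring\ with an element of
additive order~$n$ which is killed by every ring homomorphism to
$K^{0}(X)$, for every space~$X$.
\item\label{m2} There is a torsion-free admissible \lring~$R$, with an
element~$w$ belonging to a $\Z$-basis, such that every ring homomorphism
$R\to K^{0}(X)$ sends $w$ to a multiple of~$n$.  In particular, $R$ is
not isomorphic as a ring to any $K^{0}(X)$, nor to a retract of one.
\item\label{m3} The ring in~\eqref{m2} may be chosen to be Gorenstein.
\end{enumerate}
The same assertions hold with $\pi_{0}A$ in place of $K^{0}(X)$, where
$A$ is any commutative $K$-algebra.
\end{thm}

The proof rests on the vanishing of the mod~$n$ homology of~$K$.  We give
the next lemma in the generality needed in Section~\ref{other}.

\begin{lemma}\label{complexes}
Let $E$ be a ring spectrum with $H_{*}(E;\Z/n)=0$.  For each of the
following conditions there is a finite simplicial complex~$Y$, of some
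dimension $d\ge1$, which satisfies it.
\begin{enumerate}
\item\label{y1} $H^{d}(Y;\Z)\cong\Z/n$, with a generator~$c$ such that
$c_{E}=0$.
\item\label{y2} $H^{d}(Y;\Z)\cong\Z$, with a generator~$c$ such that
$c_{E}$ is divisible by~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $H\Z/n$ and $H\Z$ are CW spectra with finite skeleta, one $0$-cell
and no cells of negative dimension.  Since $E_{0}(H\Z/n)=0$, the group
$E_{0}(H\Z)$ is divisible by~$n$.  Homology commutes with the union of
the skeleta.  So for a large enough skeleton~$W$ of $H\Z/n$, or of~$H\Z$,
the class of the $0$-cell in $E_{0}(W)$ is zero, or divisible by~$n$,
respectively.

For large~$d$, the $d$-fold suspension of the Spanier--Whitehead dual
of~$W$ is the suspension spectrum of a finite complex~$Y$ of
dimension~$d$, which we may take to be simplicial.  Then
$H^{d}(Y;\Z)=H_{0}(W;\Z)$ and $\widetilde{E}^{d}(Y)=E_{0}(W)$.  Take $c$
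to be dual to the inclusion of the $0$-cell.
\end{proof}

\begin{lemma}\label{gorenstein}
Every torsion-free admissible \lring~$R$ is a retract of a torsion-free
admissible \lring\ which is Gorenstein.
\end{lemma}

\begin{proof}
Let $G=R\oplus\Hom(R,\Z)$, where the second summand is an ideal of square
zero with its usual $R$-module structure.  Then $G\cong\Hom(G,\Z)$ as a
$G$-module, so $G$ is Gorenstein.

The determinant of $\Psi^{k}$ on~$R$ is $k^{D}$, where
$D=\sum_{j}j\dim R^{(j)}$.  Thus $k^{D}(\Psi^{k})^{-1}$ preserves~$R$,
and we may define
$$
\Psi^{k}(r,\phi)
=
\bigl(\Psi^{k}r,\;k^{D+1}\phi\circ(\Psi^{k})^{-1}\bigr).
$$
These are ring endomorphisms of~$G$, with $\Psi^{1}=1$ and
$\Psi^{k}\Psi^{l}=\Psi^{kl}$.  For a prime~$p$, both $\Psi^{p}(r,\phi)$
and $(r,\phi)^{p}$ are congruent to $(r^{p},0)$ modulo~$p$.  By
Wilkerson's theorem~\cite{Wilkerson}, such a family of endomorphisms of a
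torsion-free ring comes from a unique $\lambda$-structure.  On the dual
of~$R^{(j)}$, the operation $\Psi^{k}$ acts as $k^{D+1-j}$, and the
exponent is positive.  So $G$ is admissible by
Proposition~\ref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The additive and multiplicative formal groups are not isomorphic over any
non-zero $\F_{p}$-algebra.  Hence $H_{*}(K;\F_{p})=0$ for all~$p$, and
Lemma~\ref{complexes} applies to $E=K$.  If $A$ is a commutative
$K$-algebra, then $c_{A}$ is the image of~$c_{K}$.

For part~\eqref{m1}, take $Y$ as in Lemma~\ref{complexes}\,\eqref{y1}.
The element $w_{c}\in R_{Y}$ has order~$n$ by Proposition~\ref{RYprop},
and Theorem~\ref{factor} shows that it is always killed.

For part~\eqref{m2}, take $Y$ as in Lemma~\ref{complexes}\,\eqref{y2}.
The torsion subgroup of $R_{Y}$ is a $\lambda$-ideal.  Let $R$ be the
quotient, and let $w$ be the image of~$w_{c}$.  It generates an infinite
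cyclic summand of~$R$ by Proposition~\ref{RYprop}.  By
Theorem~\ref{factor}, its image in $\pi_{0}A$ is always divisible by~$n$.

Both properties of~$w$ persist in any ring which is free of finite rank
and has $R$ as a retract.  So part~\eqref{m3} follows from
Lemma~\ref{gorenstein}.
\end{proof}

It follows that if $p$ divides~$n$, then neither $R\otimes\Z_{(p)}$ nor
$R\otimes\Zp$ is $\pi_{0}$ of a commutative $K$-algebra.  Localising or
completing at such a prime does not remove the obstruction.

\begin{remark}\label{explicit}
When $n=p$ is prime, the complex needed for part~\eqref{m1} can be
written down.  Let $L^{2k}$ be the $2k$-skeleton of the infinite lens
space $B\Z/p$, and let $Y$ be a triangulation of $L^{2}\times L^{2p}$, so
that $d=2p+2$.  Let $1+a$ and $1+b$ be the canonical line bundles on the
two factors.  The map $Y\to\C P^{1}\times\C P^{p}$ is onto in
$d$-dimensional cohomology.  So $H^{d}(Y;\Z)=\Z/p$ has a generator~$c$
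for which $c_{K}$ is $ab^{p}$, up to a power of~$u$.  Now $pa=0$, and
$(1+b)^{p}=1$ shows that $b^{p}$ is divisible by~$p$.  Thus $c_{K}=0$.

Consequently, whenever elements $x_{v}$ in the \Ktheory\ of a space
satisfy the relations of Definition~\ref{RYdef} for this~$Y$, they also
satisfy
$$
\sum_{\sigma}c(\sigma)(x^{\sigma})^{2p+2}=0.
$$
This implication fails in the admissible \lring~$R_{Y}$.  For $p=2$ the
complex is $\mathbb{R}P^{2}\times\mathbb{R}P^{4}$.
\end{remark}

\section{Other cohomology theories}
\label{other}

We can say exactly which commutative ring spectra exhibit the behaviour
of Theorem~\ref{main2}\,\eqref{m2}.

\begin{thm}\label{general}
Let $E$ be a commutative ring spectrum and let $p$ be a prime.  The
following are equivalent.
\begin{enumerate}
\item\label{g1} $H_{*}(E;\F_{p})=0$.
\item\label{g2} There is a commutative ring~$R$, free of finite rank
over~$\Z$, such that no ring homomorphism $R\to\pi_{0}A$, with $A$ a
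commutative $E$-algebra, is injective modulo~$p$.
\end{enumerate}
When these hold, $R$ may be taken to be the torsion-free quotient of
some~$R_{Y}$.
\end{thm}

\begin{proof}
Assuming~\eqref{g1}, we apply Lemma~\ref{complexes}\,\eqref{y2} and
Theorem~\ref{factor} just as in the proof of Theorem~\ref{main2}.  If
\eqref{g1} fails, then $H_{0}(E;\F_{p})$ is a non-zero $\F_{p}$-algebra.
For any~$R$, the commutative $E$-algebra $A=E\wedge H(R/p)$ then has
$\pi_{0}A=H_{0}(E;\F_{p})\otimes R/p$, which contains~$R/p$.
\end{proof}

Now let $E$ be a Morava $E$-theory at~$p$, of any height.  Its formal
group has finite height, so $H_{*}(E;\F_{p})=0$.  The primary structure
on the homotopy of a commutative $E$-algebra which is local with respect
to the corresponding Morava \Ktheory\ is that of an algebra over Rezk's
monad~$\mathbb{T}$ of power operations~\cite{Rezk}.  For $E=\Kp$, in
degree zero, this is the structure of a $\theta$-ring.

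\begin{cor}\label{morava}
There is a $\mathbb{T}$-algebra, concentrated in even degrees and free of
finite rank over~$E_{*}$, whose degree zero part is not isomorphic as a
ring to $\pi_{0}$ of any commutative $E$-algebra.  It is a quotient of
the $E$-cohomology of a product of complex projective spaces, and it
inherits the action of the Morava stabiliser group.
\end{cor}

\begin{proof}
Let $R$ be the torsion-free quotient of~$R_{Y}$ given by
Theorem~\ref{general}.  The map $R\to E_{0}\otimes R$ is injective
modulo~$p$, so $E_{0}\otimes R$ is not $\pi_{0}$ of a commutative
$E$-algebra.

Choosing a coordinate, we regard $E_{0}\otimes R$ as a quotient of
$$
E^{0}\bigl((\C P^{d})^{V}\bigr)=E_{0}[x_{v}:v\in V]/(x_{v}^{d+1}).
$$
Let $E_{0}\to S$ be a homomorphism to a torsion-free ring, and let
$g(x)\in xS[x]$.  The substitution $x_{v}\mapsto g(x_{v})$ sends
$x^{\tau}$ to a multiple of itself, and it multiplies
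$\sum_{v\in V_{i}}x_{v}^{d}$ by $g'(0)^{d}$.  It therefore induces a
homomorphism $E_{0}\otimes R_{Y}\to S\otimes R_{Y}$.  As $S\otimes R$ is
torsion-free, it also induces $E_{0}\otimes R\to S\otimes R$.

The elements of the stabiliser group act by homomorphisms of this form.
So do the additive total power operations.  For these, $S$ is
$E^{0}(B\Sigma_{p^{k}})$ modulo transfers, which is free over~$E_{0}$
by~\cite{Strickland}.  Thus $E_{*}\otimes R$ inherits the additive power
operations, and with them the Frobenius congruence.  By Rezk's congruence
criterion~\cite[Theorem~A]{Rezk}, a torsion-free algebra with additive
power operations satisfying this congruence is a $\mathbb{T}$-algebra.
\end{proof}

In particular, Proposition~\ref{cispectrum} does not extend from complete
intersections to all $\theta$-rings which are free of finite rank
over~$\Zp$, for any prime~$p$.

\section{Appendix: rational algebras and frame bundles}
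\label{appendix}

The free commutative $\HQ$-algebra on classes $y_{1},\dots,y_{n}$ of even
degree has polynomial homotopy, and we denote it by $\HQ[y]$.  Given a
commutative $\HQ$-algebra~$D$ and classes $r_{1},\dots,r_{n}\in\pi_{*}D$
of even degree, let
$$
D\mm(r)=D\wedge_{\HQ[y]}\HQ,
$$
where $y_{i}$ maps to $r_{i}$ on the left and to~$0$ on the right.  Its
underlying module is the module $D/(r)$ of Section~\ref{spectra}.

\begin{lemma}\label{rational}
Let $C$ be a commutative $\HQ$-algebra.
\begin{enumerate}
\item\label{q1} A map $D\to C$ which kills the~$r_{i}$ extends over
$D\mm(r)$.  If $C$ has no odd homotopy, two maps $D\mm(r)\to C$ with
homotopic restrictions to~$D$ are homotopic.
\item\label{q2} Suppose that $\pi_{*}D$ is the quotient of a polynomial
ring over~$\Q$, on finitely many even classes, by a homogeneous regular
sequence.  Then each homomorphism of graded rings $\pi_{*}D\to\pi_{*}C$
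is induced by a map $D\to C$.  This map is unique up to homotopy if $C$
has no odd homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
The space of extensions of a given map $D\to C$ is the space of
null-homotopies of the images of the~$r_{i}$.  It is non-empty when these
images vanish, and its components then form a torsor for
$\prod_{i}\pi_{|r_{i}|+1}C$.  This proves~\eqref{q1}.  Under the
hypothesis of~\eqref{q2}, with $\pi_{*}D=\Q[y]/(r)$, it gives a map
$\HQ[y]\mm(r)\to D$.  This is an equivalence because the sequence is
regular, and \eqref{q2} follows from~\eqref{q1}.
\end{proof}

The following is a form of the Eilenberg--Moore theorem, which in
\Ktheory\ goes back to Hodgkin~\cite{Hodgkin}.  We include a proof
because we need it for maps of commutative algebras.

\begin{prop}\label{frames}
Let $\xi$ be a complex vector bundle of rank~$n$ over a finite
complex~$M$, and let $M'$ be its bundle of unitary frames.
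\begin{enumerate}
\item\label{f1} $\HQ^{M'}\simeq\HQ^{M}\mm\bigl(c_{1}(\xi),\dots,
c_{n}(\xi)\bigr)$, so that Lemma~\ref{rational}\,\eqref{q1} applies to
the map $\HQ^{M}\to\HQ^{M'}$.
\item\label{f2} Let $C$ be an even $\Kp$-algebra.  A map of algebras
$\Kp^{M}\to C$ which kills $\gamma^{i}(\xi-n)$ for $1\le i\le n$ extends
over~$\Kp^{M'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be $\HQ$ or~$\Kp$.  We first construct a commutative
$E$-algebra~$B$, with classes $y_{1},\dots,y_{n}\in\pi_{*}B$, and a map
$B\to E^{BU(n)}$.

For $E=\HQ$, let $B=\HQ[y]$, with $y_{i}$ mapping to~$c_{i}$.  For
$E=\Kp$, let $\eta$ be the universal bundle.  The classes
$y_{i}=\gamma^{i}(\eta-n)$ generate a polynomial $\lambda$-subring of
$K^{0}(BU(n))$, namely $\Z[\lambda^{1}\eta,\dots,\lambda^{n}\eta]$.  So
each $\theta(y_{i})$ is a polynomial in $y_{1},\dots,y_{n}$.  Since
$\Kp^{BU(n)}$ is even, Lemma~\ref{poly} gives an algebra~$B$ with
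$\pi_{0}B=\Zp[y_{1},\dots,y_{n}]^{\wedge}_{p}$, together with the
required map.

In both cases the composite $B\to E^{BU(n)}\to E^{EU(n)}\simeq E$ kills
the~$y_{i}$, and it identifies $E$ with the module $B/(y)$.  As $M'$ is
the pullback of $EU(n)$ to~$M$, there is a map of commutative
$E^{M}$-algebras
\begin{equation}\label{EM}
E^{M}\wedge_{B}E\to E^{M'}.
\end{equation}
We claim that it is an equivalence.  Both sides are functors of the
finite complex~$M$ over $BU(n)$ which take homotopy pushouts to homotopy
pullbacks, and both vanish when $M$ is empty.  So we may assume that $M$
is a point, and $M'=U(n)$.

The source is then $E\wedge_{B}B/(y)$, whose homotopy is free of
rank~$2^{n}$ over~$\pi_{*}E$.  Each $y_{i}$ has a null-homotopy in each
of the two copies of~$E$.  The difference of these is a class in the
source which maps to the cohomology suspension of~$y_{i}$.  These
suspensions are exterior generators of $E^{*}(U(n))$; for \Ktheory,
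see~\cite[Theorem~2.7.17]{Atiyah1967}.  Thus on homotopy groups
\eqref{EM} is a surjection between free modules of the same finite rank,
which proves the claim.

For $E=\HQ$ the claim is part~\eqref{f1}.  In part~\eqref{f2}, the
composites $B\to\Kp^{M}\to C$ and $B\to\Kp\to C$ both kill the~$y_{i}$.
They are homotopic by Lemma~\ref{poly}, and a homotopy between them gives
a map from the pushout~\eqref{EM} to~$C$.
\end{proof}

\end{document}
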